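# Euler homology by counting half-open cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber proved that bordism of Euler stratifolds is isomorphic to $H_*(-;\mathbb F_2)[t]$ as a multiplicative homology theory. Her proof rests on Thom's splitting of unoriented bordism. We give a direct, elementary proof. The isomorphism is given by one explicit cycle, whose coefficients are the Euler characteristics of the preimages of half-open cubes.

## 1. Introduction

All homology has coefficients in $\mathbb F_2$. Let $Eh_n(X)$ be the bordism group of closed $n$-dimensional Euler stratifolds over $X$, and let $\deg t=1$. The unoriented bordism ring $\mathcal N_*$ acts on $Eh_*(X)$ by products, and on $H_*(X)[t]$ through $[M]\mapsto\chi(M)t^{\dim M}$.

**Theorem** (Weber [W, Theorem 3.7 and the paragraph after it]).

**(A)** *On CW complexes there is a natural isomorphism of homology theories*
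$$\psi\colon Eh_*(X)\longrightarrow H_*(X)[t]$$
*that preserves products and the $\mathcal N_*$-module structures.*

**(B)** *For a closed smooth $n$-manifold $M$ and a map $f\colon M\to X$,*
$$\psi[M,f]=\sum_{j=0}^n f_*\bigl(w_{n-j}(M)\cap[M]\bigr)\,t^{n-j}.$$

**Previous work.** Weber's is the only proof for stratifolds that I know. She computes $Eh_*(\mathrm{pt})$ and then invokes the natural splitting $\mathcal N_*(X)\cong H_*(X)\otimes\mathcal N_*$, which comes from Thom's work [Th]. The splitting shows that $\mathcal N_*(X)\otimes_{\mathcal N_*}\mathbb F_2[t]$ is a homology theory. She compares this third theory with each of the other two, and obtains $\psi$ by inverting one of the comparisons.

For Euler polyhedra, Akin [A] had proved an ungraded analogue, developing Sullivan's Stiefel–Whitney homology classes [S]. Those classes are defined by a triangulation. Their product formula and their identification on smooth manifolds are the subjects of two papers of Halperin and Toledo [HT2, HT1]. Fu and McCrory [FM] construct them in the subanalytic setting by geometric measure theory.

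**What is new.** We write $\psi$ down. For a smooth map $g\colon S\to\mathbb R^N$ and a generic cubical grid, put
$$c(g)=\sum_Q\chi_c\bigl(g^{-1}(Q^+)\bigr)\,Q^*,$$
where $Q^+$ is a half-open version of the cube $Q$ and $Q^*$ is the dual cube. The Euler condition makes $c(g)$ a cycle. Its compatibility with projections, products and cutting holds exactly, on chains, and each takes a few lines to check. Part (A) then follows from a single comparison.

This removes Thom's theorem and the intermediate homology theory, and no theorem of similar depth replaces them. We use no triangulation of stratifolds and no result about Euler polyhedra. Part (A) needs no characteristic classes. Part (B) is a count of zeros of vector fields. We also gain a formula for $\psi$ on every Euler stratifold, where [W] has one on manifolds.

**Credit.** The plan of using Stiefel–Whitney homology classes comes from [S, A]. The alternating rule defining $Q^+$ is modelled on the simplicial formula of Goldstein and Turner [GT]. Vandermonde vector fields, used in §6, appear in [Ta, CT]. We keep Kreck's Mayer–Vietoris argument [K], and Weber's ideas of coning and of counting stratum by stratum. These arguments are given below, and no result of [W] is assumed.

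**Tools.** Write $\chi$ for the Euler characteristic of singular homology, and $\chi_c$ for that of compactly supported Čech cohomology. Besides Sard's theorem, we use three textbook facts.

* **(T1)** A space built by finitely many attachments of compact polyhedra along subpolyhedra, by continuous maps, is a compact ENR. That is, it is a retract of an open subset of some $\mathbb R^N$. (See the adjunction theorem in [H, Ch. VI].)
* **(T2)** On locally compact Hausdorff spaces, $\chi_c$ is additive for a closed subset and its complement, and multiplicative for products. It equals $\chi$ on compact ENRs. By Poincaré duality it equals $\pm\chi$ on the interior of a compact manifold.
* **(T3)** For a bundle of pairs over a connected base of finite homotopy type, $\chi$ is the product of the Euler characteristics of the base and of the fibre pair, when the latter is defined.

## 2. Euler stratifolds

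We recall the setting of [W, §2] and [K]. A closed $n$-dimensional (parametrized) stratifold $S$ is built by successively attaching compact collared smooth manifolds $S_0,\dots,S_n$ along their boundaries, by smooth maps. Here $\dim S_i=i$, and any $S_i$ may be empty. The *stratum* $\Sigma_i\subset S$ is the interior of $S_i$.

Projection along the collars gives a retraction $r_i\colon E_i\to\Sigma_i$ from an open neighbourhood of $\Sigma_i$, its *tube*. The fibres of $r_i$ contract along the collars.

A map $g\colon S\to\mathbb R^N$ is *smooth* if, on each $S_i$, it is smooth and is constant along collar lines near the boundary. Thus $g=gr_i$ near $\Sigma_i$. Smooth partitions of unity exist [K, Ch. 2], so continuous maps have smooth uniform approximations.

The stratifold is *regular* if each tube is a locally trivial bundle of pointed stratifolds $(F,*)$, with $\Sigma_i$ as the section of base points. It is *Euler* if, in addition, every $\chi(F\setminus *)$ is even. Since $F$ is contractible, this says
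$$\chi(F,F\setminus *)\equiv1\pmod 2. \tag{1}$$
Bordisms are compact, have collared boundary, and satisfy the same conditions.

The usual constructions preserve these conditions.

* In a product, corners are rounded inside the collars, tubes are products of tubes, and products of smooth maps are smooth. The numbers in (1) multiply.
* Cutting along a regular level of a smooth function, and gluing along collars, do not change the fibres.
* The cone on $S$ has one new fibre, at its apex, where $F\setminus *\simeq S$. So the cone is Euler if $\chi(S)$ is even.

**The Mayer–Vietoris sequence.** Cylinders and gluing make $Eh_*$ a homotopy invariant functor to $\mathbb F_2$-vector spaces. Let $X=U\cup V$ be an open cover and let $f\colon S\to X$. A *cut* is a smooth function $\rho$ on $S$, with regular value $0$, such that $f$ maps $S_-=\{\rho\le0\}$ into $U$ and $S_+=\{\rho\ge0\}$ into $V$. Cuts exist by partitions of unity and Sard's theorem. With $Z=\rho^{-1}(0)$, put
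$$d[S,f]=[Z,f|_Z]\in Eh_{n-1}(U\cap V).$$
Cutting a bordism shows that $d$ is well defined. Consecutive maps in the Mayer–Vietoris sequence compose to zero: $Z$ bounds $S_\pm$, every class has order at most two, and a stratifold over $U$ or $V$ has a cut with $Z=\emptyset$. The three converses are as follows.

* If $Z$ bounds over both $U$ and $V$, glue the two null-bordisms to get $S$ with $d[S]=[Z]$.
* If $A\to U$ and $B\to V$ are bordant over $X$, cut the bordism with $\rho<0$ on $A$ and $\rho>0$ on $B$. The zero set is bordant to $A$ over $U$ and to $B$ over $V$.
* If $d[S]=0$, say $Z=\partial T$ over $U\cap V$, attach $T\times[-1,1]$ to $S\times[0,1]$ along a bicollar of $Z\times\{1\}$. This gives $[S]=[S_-\cup T]+[T\cup S_+]$.

So $Eh_*$ is a homology theory. From now on, $S$ and $S'$ are closed Euler stratifolds.

## 3. The cycle

A *grid* $\Gamma$ is the cubical decomposition of $\mathbb R^N$ with vertex set $\prod_k(a_k+\varepsilon_k\mathbb Z)$, where all $\varepsilon_k>0$. Its closed cubes $Q$ are products of points and intervals. Write $Q^\circ$ for the relative interior of $Q$.

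Shifting each coordinate by $\varepsilon_k/2$ gives the dual grid. The dual cube $Q^*$ has the same centre as $Q$ and spans the complementary directions. Thus $Q^*$ is a facet of $P^*$ exactly when $P$ is a facet of $Q$.

Call $\Gamma$ *generic* for a smooth map $g\colon S\to\mathbb R^N$ if each $g|_{\Sigma_i}$ is transverse to each $Q^\circ$. By Sard's theorem, almost every translate of a grid is generic. Applying Sard's theorem on the manifolds $\Sigma_i\cap g^{-1}(Q^\circ)$ gives also:

> **(G)** Let $\Gamma$ be generic for $g$, and let $g'\colon S\to\mathbb R^{N'}$ be smooth. For almost every translate $\Gamma'$ of any grid in $\mathbb R^{N'}$, the grid $\Gamma\times\Gamma'$ is generic for $(g,g')$.

Fix a generic grid. The preimage of $Q$ in $S_i$ is a compact manifold with corners, whose interior is $\Sigma_i\cap g^{-1}(Q^\circ)$. So by (T2),
$$\mu(A)=\chi_c\bigl(g^{-1}(A)\bigr)\bmod 2$$
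is defined and additive on locally closed unions $A$ of open cubes. We identify sets with their indicator functions mod 2, so that $\mu$ is linear.

**Lemma 1.** $\mu(Q)=\mu(Q^\circ)$ *for every cube $Q$.*

*Proof.* Let $Y=g^{-1}(Q)$, which is a compact ENR by (T1). Put $Y_i=Y\cap\Sigma_i$, and filter $Y$ by the open sets $Y_{\ge i}=\bigcup_{l\ge i}Y_l$. Since $g=gr_i$ near $\Sigma_i$, the sets $Y$ and $r_i^{-1}(Y_i)$ agree there. Excision gives
$$H_*(Y_{\ge i},Y_{\ge i+1})\cong H_*\bigl(r_i^{-1}(Y_i),\,r_i^{-1}(Y_i)\setminus Y_i\bigr).$$
By (1) and (T3), this has Euler characteristic $\chi(Y_i)$ mod 2. The manifold $Y_i$ is homotopy equivalent to its interior $\Sigma_i\cap g^{-1}(Q^\circ)$. Hence, mod 2, (T2) gives
$$\mu(Q)=\chi(Y)=\sum_i\chi(Y_i)=\sum_i\chi_c\bigl(\Sigma_i\cap g^{-1}(Q^\circ)\bigr)=\mu(Q^\circ).\qquad\square$$

For an interval $J=[a,b]$, put $J^+=[a,b)$ and $J^-=(a,b]$. Starting from $Q^\pm=Q$ in $\mathbb R^0$, define
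$$(J\times R)^\pm=J^\pm\times R^\pm,\qquad(\{a\}\times R)^\pm=\{a\}\times R^\mp .$$
In words: make each interval half-open, and switch sides each time you pass a point factor. For example,
$$([0,1]\times\{0\}\times[0,1])^+=[0,1)\times\{0\}\times(0,1].$$
Now define a finite cellular chain of the dual grid, of mixed degree:
$$c(g)=\sum_Q\mu(Q^+)\,Q^* .$$

**Lemma 2.** *We have $\mu(Q^+)=\mu(Q^-)$ for every $Q$, and $c(g)$ is a cycle.*

*Proof.* If $e$ is the endpoint contained in $J^\pm$, then $J^\pm=J^\circ+\{e\}$ and $J^\mp=J+\{e\}$. Multiplying out gives $Q^+=\sum P^\circ$ and $Q^-=\sum P$, with both sums over the same set of faces $P$. Lemma 1 now gives the first claim.

For the second claim we show that
$$\sum_{P\text{ a facet of }Q}P^\pm=Q^++Q^-. \tag{2}$$
Use induction on $N$. For $N=0$ both sides vanish, and the case $Q=\{a\}\times R$ is immediate. If $Q=J\times R$ with $J=[a,b]$, then $\{a\}+\{b\}=J^++J^-$, so the left side is
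$$(J^++J^-)\times R^\mp+J^\pm\times(R^++R^-)=J^+\times R^++J^-\times R^- .$$
This proves (2). So the coefficient of $Q^*$ in $\partial c(g)$ is $\mu(Q^+)+\mu(Q^-)=0$. $\square$

**Lemma 3.** *Use a generic product grid on $\mathbb R^N\times\mathbb R^{N'}$.*

1. *For smooth maps $g,g'$ on $S$, the two projections send $c((g,g'))$ to $c(g)$ and $c(g')$.*
2. *For smooth maps $g$ on $S$ and $g'$ on $S'$, we have $c(g\times g')=c(g)\times c(g')$.*

*Proof.* We have $(Q\times R)^+=Q^+\times R^\pm$, with sign $(-1)^{\operatorname{codim}Q}$.

The first projection sends the cell $Q^*\times R^*$ to $Q^*$ if $R$ is top-dimensional, and to zero otherwise. For either sign, the top-dimensional sets $R^\pm$ partition $\mathbb R^{N'}$. So the coefficient of $Q^*$ in the image is $\mu(Q^+\times\mathbb R^{N'})$, which is its coefficient in $c(g)$. The second projection is treated in the same way.

Part 2 follows from the multiplicativity of $\chi_c$ and from $\mu(R^-)=\mu(R^+)$. $\square$

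## 4. Its homology class

Only cubes that meet $g(S)$ contribute to $c(g)$. So if $g$ maps into an open set $U\subset\mathbb R^N$, then $c(g)$ is a cycle in $U$ once the grid is fine enough.

**Lemma 4.** *There is a unique class $s(S)\in H_*(S)$ such that*
$$g_*s(S)=[c(g)]\in H_*(U) \tag{3}$$
*for every smooth map $g$ to an open set $U\subset\mathbb R^N$ and all sufficiently fine generic grids.*

*Proof.* Let $g\colon S\to U$ and $g'\colon S\to U'$ be smooth. Let $h\colon U\to U'$ be continuous, and suppose each segment $[hg(x),g'(x)]$ lies in $U'$. Then $(g,g')$ maps into the open set
$$\{(u,u')\in U\times U' : [h(u),u']\subset U'\},$$
on which $h\circ\mathrm{pr}_1\simeq\mathrm{pr}_2$. By Lemma 3(1),
$$h_*[c(g)]=[c(g')] \tag{4}$$
whenever the product grid is generic and fine enough.

First take $h=\mathrm{id}$ and $g'=g$. By (G), any two fine generic grids can be paired with a common third grid. So they give the same class, which we call $\sigma(g)\in H_*(U)$.

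Next let $g\colon S\to U$ be merely continuous. By (4) with $h=\mathrm{id}$, all sufficiently close smooth approximations of $g$ give the same class, which we again call $\sigma(g)$. Applying (4) to close approximations of $g$ and $hg$ gives $h_*\sigma(g)=\sigma(hg)$ for every continuous $h\colon U\to U'$.

By (T1), there are an embedding $e\colon S\to O$ into an open subset of Euclidean space and a retraction $p\colon O\to S$. Put $s(S)=p_*\sigma(e)$. Then $g_*s(S)=\sigma(gpe)=\sigma(g)$, which is (3). Uniqueness holds because a close smooth approximation of $e$ is injective on homology. $\square$

The class $s$ is additive under disjoint union, since $c$ is. Its degree $j$ part $s_j(S)$ vanishes for $j>\dim S$, since generic cubes of codimension $j$ then miss $g(S)$. Applying Lemma 3(2) to maps that are injective on homology gives
$$s(S\times S')=s(S)\times s(S'). \tag{5}$$

**Lemma 5.** *Let $f\colon S\to X=U\cup V$ have a cut $\rho$ with zero set $Z$. The Mayer–Vietoris boundary of $f_*s(S)$ is $(f|_Z)_*s(Z)\in H_*(U\cap V)$.*

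*Proof.* Write $f=(fp)e$ as above, and pull the cover back along $fp$. By naturality we may assume that $X$ is open in $\mathbb R^N$. By approximation we may assume that $f$ is smooth. Rescale $\rho$ so that $|\rho|<1$, and use the integer grid on $\mathbb R$. By (G), choose a fine grid on $\mathbb R^N$ so that the product grid is generic for $(f,\rho)$.

Since $(Q\times\{0\})^+=Q^+\times\{0\}$, we have
$$c((f,\rho))=a\times\{-\tfrac12\}+c(f|_Z)\times[-\tfrac12,\tfrac12]+b\times\{\tfrac12\}.$$
Here $a$ is a chain near $f(S_-)$, hence in $U$, and $b$ is a chain near $f(S_+)$, hence in $V$. Lemma 3(1) gives $c(f)=a+b$. Lemma 2 gives $\partial a=c(f|_Z)=\partial b$. This is the definition of the Mayer–Vietoris boundary. $\square$

## 5. Proof of (A)

For $\dim S=n$, define
$$\psi[S,f]=\sum_{j=0}^n f_*s_j(S)\,t^{n-j}.$$

*The map is well defined.* Suppose $(S,f)$ bounds $T$. The double of $T$ maps to $X$, and for the cover $U=V=X$ it has a cut with zero set $S$. The Mayer–Vietoris boundary of this cover is zero. So $f_*s(S)=0$ by Lemma 5.

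*It preserves the structures.* Naturality is clear. Lemma 5 shows that $\psi$ commutes with boundary maps, and (5) shows that it preserves products. Formula (3) with $U=\mathbb R^0$ gives
$$\psi[S\to\mathrm{pt}]=\chi(S)\,t^n. \tag{6}$$
Together with multiplicativity, this gives $\mathcal N_*$-linearity.

*It is bijective for a point.* By (6), a point regarded as an $n$-dimensional stratifold maps to $t^n$. If $\psi[S]=0$, then $\chi(S)$ is even, so $S$ bounds its cone.

*It is bijective for CW complexes.* For finite complexes, use induction on the dimension and then on the number of cells. Cover $X$ by a top-dimensional open cell and the complement of its centre, and apply the five lemma. Stratifolds, bordisms and singular chains have compact images. So both theories are direct limits over finite subcomplexes, and the general case follows. $\blacksquare$

## 6. Proof of (B)

Fix $0\le j\le n$. We must show that $s_j(M)=w_{n-j}(M)\cap[M]$. Embed $M$ in $\mathbb R^N$ and let $g\colon M\to U$ be its inclusion in a tubular neighbourhood, so that $g_*$ is injective. Fix a fine generic grid. Following Stiefel, we represent $w_{n-j}(M)\cap[M]$ by the locus where $j+1$ vector fields are dependent. We then count the points where this locus meets each cube of codimension $j$.

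**The vector fields.** Let $I(x)$ be the set of indices $k$ with $g_k(x)\in a_k+\varepsilon_k\mathbb Z$. By genericity, the covectors $dg_k$ with $k\in I(x)$ are independent at $x$. Also $I(y)\subset I(x)$ for $y$ near $x$. So the equations
$$dg_k(v_b(x))=k^b\qquad(k\in I(x),\ 0\le b\le j)$$
for vector fields $v_0,\dots,v_j$ can be solved locally, and then globally by a partition of unity. Vandermonde's determinant gives
$$\det\bigl(dg_{k_a}(v_b(x))\bigr)_{0\le a,b\le m}>0\quad\text{for } m\le j \text{ and } k_0<\dots<k_m\text{ in }I(x). \tag{7}$$
These are finitely many strict inequalities on compact sets, so they survive small perturbations.

Let $\gamma$ be the tautological line bundle on $\mathbb{RP}^j$. The formula $\lambda\mapsto\sum_b\lambda_bv_b(x)$ defines a section of $\operatorname{Hom}(\gamma,TM)$ over $M\times\mathbb{RP}^j$. By parametric transversality, perturb the $v_b$ so that this section and its restriction to each $g^{-1}(Q^\circ)\times\mathbb{RP}^j$ are transverse to zero. Its zero set $D$ is a closed $j$-manifold. Let $\pi\colon D\to M$ be the projection.

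The class of $D$ is dual to the mod 2 Euler class $\sum_i w_i(M)\,w_1(\gamma)^{n-i}$. Projection to $M$ picks out the coefficient of $w_1(\gamma)^j$, so
$$\pi_*[D]=w_{n-j}(M)\cap[M].$$
The map $g\pi$ is transverse to the grid. Hence $g_*\pi_*[D]$ is represented by the dual cycle $\sum_{\operatorname{codim}Q=j}\#(g\pi)^{-1}(Q)\cdot Q^*$. By (3), it remains to prove
$$\#(g\pi)^{-1}(Q)\equiv\mu(Q^+)\pmod 2\qquad(\operatorname{codim}Q=j). \tag{8}$$

**The count.** Let $k_1<\dots<k_j$ index the point factors of $Q$. On the manifold with corners $Y=g^{-1}(Q)$, define a vector field by expanding along the first row:
$$v=\det\begin{pmatrix}v_0&\cdots&v_j\\ dg_{k_1}(v_0)&\cdots&dg_{k_1}(v_j)\\ \vdots&&\vdots\\ dg_{k_j}(v_0)&\cdots&dg_{k_j}(v_j)\end{pmatrix}.$$
By (7), the last $j$ rows have rank $j$, so the vector of cofactors $\lambda(x)$ spans their kernel. Thus $v$ is tangent to $Y$. The points of $D$ over $Y$ are exactly the points $(x,[\lambda(x)])$ with $v(x)=0$, and by transversality these zeros of $v$ are nondegenerate.

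Consider a facet of $Y$ on which a further coordinate $g_k$ is constant. By (7), the sign of $dg_k(v)$ there is $(-1)^{\#\{a\,:\,k_a<k\}}$. This is the sign rule that defines $Q^+$. So $v$ points outward on the facets omitted from $Q^+$, and inward on the others. If $L$ is the union of the outward facets, then $Y\setminus L=g^{-1}(Q^+)$.

Now (8) is Morse's form of the Poincaré–Hopf formula [M]. To see it in the presence of corners, flow along $v$ for a short time, stopping on reaching $L$. This gives a self-map of $Y/L$ homotopic to the identity, where $Y/\emptyset=Y\sqcup *$. The map is constant near the base point. Its other fixed points are the zeros of $v$, each of index $\pm1$. The Lefschetz–Hopf theorem gives
$$1+\#\{v=0\}\equiv\chi(Y/L)=1+\chi_c(Y\setminus L)\equiv1+\mu(Q^+)\pmod 2 .$$
This proves (8), and hence (B). $\blacksquare$

## References

[A] E. Akin, *Stiefel–Whitney homology classes and bordism*, Trans. Amer. Math. Soc. 205 (1975), 341–359.

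[CT] Y.-A. Chen and S. Tata, *Higher cup products on hypercubic lattices: application to lattice models of topological phases*, arXiv:2106.05274.

[FM] J. H. G. Fu and C. McCrory, *Stiefel–Whitney classes and the conormal cycle of a singular variety*, arXiv:dg-ga/9508010.

[GT] R. Z. Goldstein and E. C. Turner, *A formula for Stiefel–Whitney homology classes*, Proc. Amer. Math. Soc. 58 (1976), 339–342.

[H] S.-T. Hu, *Theory of Retracts*, Wayne State University Press, 1965.

[HT1] S. Halperin and D. Toledo, *Stiefel–Whitney homology classes*, Ann. of Math. 96 (1972), 511–525.

[HT2] S. Halperin and D. Toledo, *The product formula for Stiefel–Whitney homology classes*, Proc. Amer. Math. Soc. 48 (1975), 239–244.

[K] M. Kreck, *Differential Algebraic Topology: From Stratifolds to Exotic Spheres*, Graduate Studies in Mathematics 110, Amer. Math. Soc., 2010.

[M] M. Morse, *Singular points of vector fields under general boundary conditions*, Amer. J. Math. 51 (1929), 165–178.

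[S] D. Sullivan, *Combinatorial invariants of analytic spaces*, Lecture Notes in Math. 192, Springer, 1971, 165–168.

[Ta] S. Tata, *Geometrically interpreting higher cup products, and application to combinatorial Pin structures*, arXiv:2008.10170.

[Th] R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954), 17–86.

[W] J. Weber, *Euler homology*, arXiv:math/0606558.
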